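# The range of the Witt class for PSL(2)

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 20G10; Secondary 11E81, 16K50.

*Key words and phrases.* Witt class, Milnor–Wood inequality, anisotropic form, dyadic valuation, index reduction.

ABSTRACT. For every infinite field $K$ of characteristic $\ne2$ we describe the set of Witt classes of flat $PSL(2,K)$-bundles over the surface of genus $g$. We show that the Dymara–Januszkiewicz bound $4g-2$ on their norms is optimal in every genus. For complex and 2-adic function fields we find the exact range of genera $g\ge2$ in which it is attained.

## Introduction

Let $R_g(K)$ be the set of Witt classes of flat $PSL(2,K)$-bundles over the closed oriented surface $\Sigma_g$ of genus $g\ge1$. Let $I^2_+(K)\subseteq W(K)$ be the group of even-dimensional classes of signed determinant $\pm1$. The norm of a class is the dimension of its anisotropic representative, and $B_r(K)$ denotes the set of elements of $I^2_+(K)$ of norm at most $r$. Extending their work [DJ2] on $SL(2,K)$, Dymara and Januszkiewicz proved for infinite $K$ that
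$$B_{4g-4}(K)\subseteq R_g(K)\subseteq B_{4g-2}(K)\tag{0.1}$$
([DJ3, Theorems 5.3, 6.1]). They call the bounds $4g-2$ and $4g-4$ the weak and the strong Milnor–Wood inequality. They show that the strong one holds over $\mathbf Q$ and fails in genus 1 over fields of Stufe 2. They ask whether it can fail in higher genus, and whether it holds for the universal equicommutative class ([DJ3, Remark 6.6]).

In this paper:

- we determine $R_g(K)$ for all $K$ and $g$, by giving a normal form for its elements of norm $4g-2$ (see Theorem 2.2);
- we answer both questions: the strong inequality fails for both classes, in every genus $g\ge2$, over rational function fields of every characteristic $\neq2$; in genus 2 it fails over $\mathbf Q(T)$ (see Theorems 4.1, 5.2, Remark 5.3);
- we prove that, for $g\ge2$, the strong inequality holds over a function field in $n$ variables over $\mathbf C$ exactly when $g>2^{n-2}$, and over a function field in $n$ variables over $\mathbf Q_2$ exactly when $g>2^n$ (see Corollary 4.4);
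- we show that either inclusion in (0.1) can be an equality while the other is strict, and that both can be strict (see Theorem 6.1, Corollary 6.3).

Three ideas are borrowed. The coordinates of Section 1 are signed versions of Penner's $\lambda$-lengths, used over $\mathbf R$ by Kashaev [Ka]. Dyadic valuations were used to study forms over $\mathbf C(T_1,\dots,T_n)$ by Chapman and Tignol [CT]. The tower of fields in Section 6 is modelled on Merkurjev's [Me].

All fields have characteristic $\ne2$, except for the residue fields in Section 4. We consider $R_g(K)$ only for infinite $K$. We put $m=2g-1$ and $i=\sqrt{-1}$. We use the following facts from [Lam] freely. The non-zero values of $\langle1,-a\rangle$ form a group, and they are similarity factors of this form. An element $b\ne0$ is such a value if and only if the quaternion algebra $(a,b)$ splits; this condition is symmetric in $a,b$.

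## 1. Representations and their 21-entries.

The Witt class is represented by the cocycle
$$w(\pm A,\pm B)=[-A_{21}(AB)_{21}B_{21}],$$
where $[a]$ is the class of $\langle a\rangle$ and $[0]=0$ ([DJ3, (5.1)]). We glue $\Sigma_g$ from a $4g$-gon by identifying opposite sides, so that
$$\pi_1\Sigma_g=\langle\gamma_0,\dots,\gamma_m\mid\gamma_0\gamma_1\cdots\gamma_m=\gamma_m\cdots\gamma_1\gamma_0\rangle.$$
For $X_0,\dots,X_m\in SL(2,K)$ put $P_j=X_0\cdots X_j$ and $P'_j=X_j\cdots X_0$. These matrices define a representation $\rho$ in $PSL(2,K)$ precisely when $P'_m=\varepsilon P_m$ with $\varepsilon=\pm1$. Let $x_j,p_j,p'_j$ be the 21-entries of $X_j,P_j,P'_j$.

Cut the polygon in half along $\gamma_0\cdots\gamma_m$ and triangulate each half by a fan. The fundamental cycle is then mapped to $\sum_{j=1}^m([P_{j-1}|X_j]-[X_j|P'_{j-1}])$ in the bar complex of $PSL(2,K)$. (The choice of orientation does not affect $R_g(K)$.) Hence
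$$w(\rho)=\sum_{j=1}^m\big([-p_{j-1}x_jp_j]-[-p'_{j-1}x_jp'_j]\big).\tag{1.1}$$

**Lemma 1.1.** *Let $x_1,\dots,x_m$, $p_0,\dots,p_m$, $p'_0,\dots,p'_m$ be elements of $K^*$ with $p'_0=p_0$ and $p'_m=\varepsilon p_m$. They come from matrices satisfying $P'_m=\varepsilon P_m$ if and only if*
$$h:=\sum_{j=1}^m\left(\frac{p_{j-1}^2+x_j^2+p_j^2}{p_{j-1}x_jp_j}-\frac{p_{j-1}'^{\,2}+x_j^2+p_j'^{\,2}}{p'_{j-1}x_jp'_j}\right)=0.\tag{1.2}$$

Proof. For $M\in SL(2,K)$ with $M_{21}\ne0$ put $\alpha(M)=M_{11}/M_{21}$, $\beta(M)=M_{22}/M_{21}$ and $\tau=\alpha+\beta$. The coordinates $(M_{21},\alpha,\beta)$ identify the set of such matrices with $K^*\times K^2$. If $M,N,MN$ have non-zero 21-entries $a,b,c$, then matrix multiplication gives
$$\beta(M)+\alpha(N)=\frac c{ab},\qquad\alpha(MN)=\alpha(M)-\frac b{ac},\qquad\beta(MN)=\beta(N)-\frac a{bc}.\tag{1.3}$$
So $\tau(MN)=\tau(M)+\tau(N)-(a^2+b^2+c^2)/abc$, and therefore $\tau(P'_m)-\tau(P_m)=h$. Thus $h=0$ is necessary.

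Conversely, pick any $X_0$ with 21-entry $p_0$. By the first formula in (1.3), for $j=1,\dots,m$ in turn there is a unique $X_j$ such that $X_j,P_j,P'_j$ have the prescribed 21-entries. By (1.3), each of
$$\alpha(P_j)-\alpha(P_{j-1}),\qquad\alpha(P'_j)+\beta(P_{j-1}),\qquad\beta(P_j)+\alpha(P'_{j-1})$$
is independent of the choice of $X_0$. As $m$ is odd, so is $\alpha(P'_m)-\alpha(P_m)+\tau(X_0)$. We can therefore choose $X_0$ so that $\alpha(P'_m)=\alpha(P_m)$. If $h=0$, then also $\beta(P'_m)=\beta(P_m)$, whence $P'_m=\varepsilon P_m$. ⋄

Now we change variables. Put $r_j=p'_j/p_j$ and $z_j=1/p_j$, so that $r_0=1$ and $r_m=\varepsilon$. Assume that $r_j\ne r_{j-1}$ for all $j$, and define $e_1,\dots,e_m\in K^*$ by
$$x_j/(p_{j-1}p_j)=e_j(r_j-r_{j-1}).$$
The old variables can be recovered from $(e,r,z)$. Set
$$s=\frac{z_0}{2e_1},\qquad t=\frac{z_m}{2e_m},\qquad u_j=\frac{(r_j-1)^2-z_j^2/(e_je_{j+1})}{4r_j}\quad(0<j<m).\tag{1.4}$$

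**Lemma 1.2.** *In these variables the right-hand side of (1.1) is the class of*
$$\langle e_1,-\varepsilon e_m\rangle\perp\mathop{\perp}_{j=1}^{m-1}r_j\langle e_{j+1},-e_j\rangle,\tag{1.5}$$
*and*
$$-\frac h4=e_1s^2-\varepsilon e_mt^2+\sum_{j=1}^{m-1}u_j(e_{j+1}-e_j)+\frac{1-\varepsilon}2\,e_m.\tag{1.6}$$

Proof. With $y=e_j(r_j-r_{j-1})$, the $j$-th term of (1.1) is $\langle-y,yr_{j-1}r_j\rangle$. This form is isometric to $\langle e_jr_{j-1},-e_jr_j\rangle$, because the two have the same determinant and both represent $-y$. Regrouping gives (1.5).

The $j$-th term of (1.2) equals
$$e_j\big(r_j+r_j^{-1}-r_{j-1}-r_{j-1}^{-1}\big)+e_j^{-1}\big(z_j^2/r_j-z_{j-1}^2/r_{j-1}\big).$$
In the sum, collect the terms that involve $r_j$ and $z_j$. They give $-e_1(2+4s^2)$ for $j=0$, they give $(e_j-e_{j+1})(2+4u_j)$ for $0<j<m$, and they give $\varepsilon e_m(2+4t^2)$ for $j=m$. Adding up, we get (1.6). ⋄

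## 2. The range of the Witt class.

**Definition 2.1.** A *datum* of genus $g$ over a field $K$ is a tuple $D=(e_1,\dots,e_m;u_1,\dots,u_{m-1};s,t)$ of elements of $K$, with $e_j\ne0$ and $u_j\ne0,-1$, such that all the algebras $(u_j(1+u_j),e_je_{j+1})$ split and
$$e_1s^2+e_m(1+t^2)+\sum_{j=1}^{m-1}u_j\Delta_j=0,\qquad\text{where }\Delta_j=e_{j+1}-e_j.\tag{2.1}$$
To $D$ we attach the $(4g-2)$-dimensional form
$$q_D=\langle e_1,e_m\rangle\perp\phi_1\perp\dots\perp\phi_{m-1},\qquad\phi_j=u_j\langle e_{j+1},-e_j\rangle.$$
We denote by $E_g(K)$ the set of classes of those forms $q_D$ that are anisotropic.

In $W(K)$ we have
$$q_D=\langle e_m,e_m\rangle+\sum_j\langle u_j,-1\rangle\langle e_{j+1},-e_j\rangle,\tag{2.2}$$
so $q_D\in I^2_+(K)$. The splitting condition gives $\phi_j\simeq(1+u_j)\langle e_{j+1},-e_j\rangle$. Hence both $u_j\Delta_j$ and $(1+u_j)\Delta_j$ are values of $\phi_j$. For each $l=1,\dots,m$, equation (2.1) can be rewritten as
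$$e_1s^2+e_mt^2+\sum_{j<l}u_j\Delta_j+\sum_{j\ge l}(1+u_j)\Delta_j=-e_l.\tag{2.3}$$
In particular $q_D$ represents both $e_1$ and $-e_1$, so it is indefinite for every ordering of $K$.

**Theorem 2.2.** *For every infinite field $K$ and every $g\ge1$,*
$$R_g(K)=B_{4g-4}(K)\cup E_g(K).$$

Proof. Norms on $I^2_+(K)$ are even. In view of (0.1), we have to show that the elements of $R_g(K)$ of norm $4g-2=2m$ form the set $E_g(K)$.

Let $w(\rho)$ have norm $2m$. Then none of the $2m$ symbols in (1.1) vanishes and no two cancel. So all the entries occurring in (1.1) are non-zero, and $r_j\ne r_{j-1}$. Lemmas 1.1 and 1.2 apply, and the form (1.5) is anisotropic. In particular $e_je_{j+1}$ is not a square. Formula (1.4) and its consequence
$$1+u_j=\frac{(r_j+1)^2-z_j^2/(e_je_{j+1})}{4r_j}$$
show that $u_j/r_j$ and $(1+u_j)/r_j$ are non-zero values of $\langle1,-e_je_{j+1}\rangle$. Thus $(u_j(1+u_j),e_je_{j+1})$ splits, and we may replace $r_j$ by $u_j$ in (1.5). If $\varepsilon=1$, then (1.6), with $h=0$ and $s\ne0$, exhibits an isotropic vector of (1.5). Therefore $\varepsilon=-1$. Now $h=0$ is equation (2.1), and $w(\rho)=q_D$.

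Conversely, let $q_D$ be anisotropic. Then $s\ne0$, since otherwise (2.3) with $l=1$ would give an isotropic vector. Using $l=m$ we get $t\ne0$ in the same way. Put $z_0=2e_1s$, $z_m=2e_mt$, $r_0=1$ and $r_m=-1$. For $0<j<m$, the last equation in (1.4) can be written as
$$(r_j-1-2u_j)^2-z_j^2/(e_je_{j+1})=4u_j(1+u_j).$$
By the splitting condition, this smooth conic has infinitely many $K$-points. Choose points $(r_j,z_j)$ so that $r_jz_j\ne0$ and consecutive terms of $r_0,\dots,r_m$ are distinct. Then $h=0$ by (1.6) and (2.1), so Lemma 1.1 provides a representation. Its Witt class is (1.5), which is $q_D$ as above. ⋄

It remains to decide when $E_g(K)$ is non-empty. From now on $g\ge2$.

## 3. A rational family of data.

We shall first find anisotropic forms $q_D$ over large auxiliary fields. To bring them down to the fields we care about, we need a rational parametrisation of sufficiently many data. Put
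$$u_0=s^2,\qquad u_m=-1-t^2,\qquad d_j=u_j-u_{j-1},\qquad N_j=\langle1,-u_j(1+u_j)\rangle.$$
Then (2.1) reads $\sum_{j=1}^me_jd_j=0$, and the splitting conditions say that $e_{j+1}/e_j$ is a value of $N_j$ for $0<j<m$.

**Definition 3.1.** A datum over $F$ is *accessible* if $e_2=1$, $d_2\ne0$, $e_1d_1+d_2\ne0$, and for some $f\in F\setminus\{\pm1\}$ the element
$$\lambda=\frac{f^2d_1+d_2}{e_1d_1+d_2}\tag{3.1}$$
is a value of $N_2$.

**Lemma 3.2.** *Over each prime field there are a Zariski open set $U\subseteq\mathbf A^{6g-2}$ and a morphism $\Phi\colon U\to\mathbf A^{2m+1}$ with the following property. For every extension $F$ of the prime field, $\Phi(U(F))$ consists of data and contains all accessible data over $F$.*

Proof. The $3m+1=6g-2$ coordinates are
$$s,\ t,\ f,\ u_2,\dots,u_{m-1}\in\mathbf A^1,\qquad\eta,\ \zeta_3,\dots,\zeta_{m-1}\in\mathbf A^2,\qquad\xi\in\mathbf A^4.$$
Put $b=\sum_{j=3}^md_j\prod_{l=3}^{j-1}N_l(\zeta_l)$. Define $u_1$ by the equation
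$$f^2d_1+d_2+bN_2(\eta)=0,\tag{3.2}$$
which is linear in $u_1$ with leading coefficient $f^2-1$. The quaternary form $\Psi=d_1N_1\perp bN_2$ takes the value $-d_2$ at $o=((f,0),\eta)$. Let $(\zeta_1,\zeta_2)$ be the image of $o$ under the $\Psi$-reflection along $\xi$. Put
$$e_1=N_1(\zeta_1),\qquad e_2=1,\qquad e_{j+1}=e_jN_j(\zeta_j)\quad(2\le j<m).$$
Then $\sum e_jd_j=\Psi(\zeta_1,\zeta_2)+d_2=0$. So we obtain a datum at each point of the set $U$ where $f^2\ne1$, $\Psi(\xi)\ne0$, all $e_j\neq0$, and $u_1,\dots,u_{m-1}\ne0,-1$.

Given an accessible datum, choose $\zeta_1,\dots,\zeta_{m-1}$ satisfying the last displayed formulae, and choose $\eta$ with $N_2(\eta)=\lambda e_3$. Since $be_3=-(e_1d_1+d_2)$, equation (3.2) holds. For $\zeta=(\zeta_1,\zeta_2)$ we have $\Psi(\zeta)=\Psi(o)=-d_2$, so
$$\Psi(o-\zeta)+\Psi(o+\zeta)=-4d_2\ne0.$$
Hence $\Psi(\xi)\ne0$ for one of the vectors $\xi=o\mp\zeta$. The reflection along this $\xi$ sends $o$ to $\pm\zeta$, and we recover the given datum. ⋄

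## 4. Function fields of characteristic 0.

**Theorem 4.1.** *Let $K$ be finitely generated, of transcendence degree $n$, over a field $k$ of characteristic 0. Suppose that*

*(a) $2\le g\le2^{n-2}$; or*

*(b) $k$ is $\mathbf Q$ or $\mathbf Q_2$, and $2\le g\le2^n$.*

*Then $R_g(K)$ contains an element of norm $4g-2$, whose norm over $K(i)$ is still $4g-2$.*

In this section a *dyadic field* is a field $F$ of characteristic 0 that contains $i$ and is complete for a non-archimedean absolute value with $|2|<1$. We write $\mathcal O$ for its valuation ring. We consider forms
$$\mathop{\perp}_{j=1}^ma_j\langle1,-\delta_j\rangle,\qquad a_j\in F^*,\quad\delta_j\in1+4\mathcal O,\quad a_m=1,\quad\delta_m=\delta_1\cdots\delta_{m-1}.\tag{4.1}$$

**Lemma 4.2.** *Over a dyadic field, every form (4.1) is isometric to $q_D$ for an accessible datum $D$.*

Proof. Let $\delta=1+4\mu$ with $\mu\in\mathcal O$, and let $|\theta|<1$. By Hensel's lemma, $Y-\mu Y^2=\theta$ has a solution with $|Y|=|\theta|$. For this solution
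$$1+\theta=(1+Y/2)^2-\delta(Y/2)^2.\tag{4.2}$$
So $1+\theta$ is a value of $\langle1,-\delta\rangle$.

Since $|(1+i)^2|=|2|$, we can choose $u_j\in a_jF^{*2}$ with $1<|u_j|\le|2|^{-1}$, for $0<j<m$. After renumbering, $|u_1|\le|u_2|$. After multiplying $u_1$ by 9 if necessary, $u_1\ne u_2$. Define $e_j\in1+4\mathcal O$ by $e_2=1$ and $e_{j+1}/e_j=\delta_j$. Equation (2.1) becomes
$$(it)^2-\delta_m^{-1}s^2=1+\theta,\qquad\theta=e_m^{-1}\sum u_j\Delta_j.$$
Here $|\theta|\le|2|$, so by (4.2) there is a solution with $|s|\le1$. The element $u_j(1+u_j)=u_j^2(1+u_j^{-1})$ is a value of $\langle1,-\delta\rangle$ for every $\delta\in1+4\mathcal O$, again by (4.2). Equivalently,
$$\text{every element of }1+4\mathcal O\text{ is a value of }N_j\qquad(0<j<m).\tag{4.3}$$
Thus we have a datum $D$. By (4.2), and because $-1$ is a square,
$$\phi_j\simeq-u_je_j\langle1,-\delta_j\rangle\simeq a_j\langle1,-\delta_j\rangle,\qquad\langle e_1,e_m\rangle\simeq\langle1,-\delta_m\rangle.$$

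Finally, $|d_1|=|u_1-s^2|\le|u_2-s^2|=|d_1+d_2|$, and $d_1+d_2\ne0$. For $f=3$, the numerator and the denominator of (3.1) therefore both lie in $(d_1+d_2)(1+4\mathcal O)$. So $\lambda\in1+4\mathcal O$, and $D$ is accessible by (4.3). ⋄

**Lemma 4.3.** *Under the assumptions of Theorem 4.1, $K$ is dense in a dyadic field $F$ over which some form (4.1) is anisotropic.*

Proof. Step 1: the field. Extend the 2-adic absolute value to $k(i)$; in case (b) take the usual, discrete extension. Let $\kappa_0$ be the residue field. Pick a transcendence basis $T_1,\dots,T_n$ of $K/k$. Give $k(i)(T_1,\dots,T_n)$ the Gauss absolute value for the variables
$$y_1=(T_1-i)/4,\quad y_2=T_2,\quad\dots,\quad y_n=T_n.$$
Extend it to $K(i)$, and let $F$ be the completion. As $-T_1^2\in1+8\mathcal O$, this element is a square in the closure of $K$. So the closure contains $i$, and $K$ is dense in $F$.

The residue field of $F$ is a finite extension of $\kappa_0(\bar y_1,\dots,\bar y_n)$. Extend to it the lexicographic valuation in $\bar y_2,\dots,\bar y_n$, and compose the result with the valuation of $F$. We get a valuation $v\colon F^*\to\Gamma$ with ring $\mathcal O_v\subseteq\mathcal O$. Its residue field $\ell$ is a function field in one variable over $\kappa_0$. The group $\Gamma$ is an extension of the torsion-free group $|F^*|$ by a group isomorphic to $\mathbf Z^{n-1}$. Hence $|\Gamma/2\Gamma|\ge2^{n-1}$. In case (b) we have $|\Gamma/2\Gamma|=2^n$, and $\kappa_0$ is finite.

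Step 2: anisotropic blocks over $\ell$. Put $\nu_\alpha=X^2+XY-\alpha Y^2$. Over $\ell$, which has characteristic 2, this form is anisotropic unless $\alpha=c^2+c$ for some $c\in\ell$. In particular, it is anisotropic if $\alpha$ has a simple pole. Fix distinct places $P,P'$ of $\ell/\kappa_0$.

In case (a), let $\alpha$ have a simple pole at $P$ and be regular at $P'$. Let $\beta$ have a simple pole at $P'$ and be regular at $P$. Our blocks are
$$\nu_{\alpha+\beta},\qquad\nu_\beta,\qquad m-2\text{ copies of }\nu_\alpha.$$
There are $m\le2^{n-1}$ of them.

In case (b), let $\alpha$ have a simple pole at $P$ and a zero at $P'$. Let $\varpi$ be a uniformiser at $P'$. Choose $\beta$ regular at $P'$ so that $\nu_\beta$ has anisotropic reduction over the finite residue field of $P'$. Our blocks are
$$\nu_\alpha,\qquad\nu_{\alpha+\beta}\perp\varpi\nu_\beta,\qquad g-2\text{ copies of }\nu_\beta\perp\varpi\nu_\beta.$$
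There are $g\le2^n$ of them. The quaternary blocks are anisotropic, because the values of their two summands at non-zero vectors have, respectively, even and odd order at $P'$.

In both cases the blocks are anisotropic. Together they involve $m$ binary forms $\nu$, whose subscripts add up to 0.

Step 3: lifting. Number the binary forms so that the last one is a block $\nu_\alpha$. Lift $\varpi$ and the first $m-1$ subscripts to $\mathcal O_v$; call the lifted subscripts $\mu_j$. Define $\mu_m$ by $1+4\mu_m=\prod_{j<m}(1+4\mu_j)$. Then $\mu_m$ lifts the last subscript. Over $F$ we have $\nu_\mu\simeq\langle1,-(1+4\mu)\rangle$.

A lifted block has anisotropic reduction, so its values at non-zero vectors are non-zero and have valuation in $2\Gamma$. Multiply the blocks by scalars whose valuations are distinct in $\Gamma/2\Gamma$, using the scalar 1 for the last block. Their orthogonal sum is anisotropic and has the shape (4.1). ⋄

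Proof of Theorem 4.1. By Lemmas 4.3, 4.2 and 3.2, there is $\omega\in U(F)$ such that $q_{\Phi(\omega)}$ is anisotropic. The set $U(K)$ is dense in $U(F)$, and $F^{*2}$ is open in $F^*$. So for $\omega'\in U(K)$ close to $\omega$, the form $q_{\Phi(\omega')}$ is isometric to $q_{\Phi(\omega)}$ over $F$. It is therefore anisotropic over $K(i)$. It belongs to $R_g(K)$ by Theorem 2.2. ⋄

**Corollary 4.4.** *Let $K$ be finitely generated, of transcendence degree $n$, over $k$, and let $g\ge2$.*

*(a) If $k$ is algebraically closed of characteristic 0, then $R_g(K)=B_{4g-4}(K)$ if and only if $g>2^{n-2}$.*

*(b) If $k=\mathbf Q_2$, then $R_g(K)=B_{4g-4}(K)$ if and only if $g>2^n$.*

*(c) If $k=\mathbf Q$, then $R_g(K)=B_{4g-4}(K)$ for all $g\ge2$ if and only if $K$ is a number field.*

Proof. The "only if" parts follow from Theorem 4.1. Anisotropic forms over $K$ have dimension at most $2^n$ in case (a), by the Tsen–Lang theorem ([Lam, Chapter XI]), and at most $2^{n+2}$ in case (b), by [Le]. In the stated ranges these numbers are less than $4g-2$. Over a number field, $q_D$ is totally indefinite of dimension at least 6, so it is isotropic by the Hasse–Minkowski theorem. ⋄

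## 5. Rational function fields of any characteristic.

In odd characteristic we detect anisotropy by the Clifford invariant $\mathrm{Cl}\colon I^2(F)\to\mathrm{Br}(F)$. This homomorphism sends $c\langle1,-a,-b,ab\rangle$ to $(a,b)$. If $q\in I^2(F)$ has dimension $2r>0$, then $\operatorname{ind}\mathrm{Cl}(q)\le2^{r-1}$.

From now on an *algebra* is a central simple algebra of exponent at most 2, so all indices are powers of 2. We use three known facts about an algebra $A$ over $F$.

- (I1) Over the function field of the Severi–Brauer variety of an algebra $C$, the index of $A$ is $\min(\operatorname{ind}A,\operatorname{ind}(A\otimes C))$ ([SV]).
- (I2) Over the function field of a non-zero anisotropic form in $I^2(F)$ with trivial Clifford invariant, the index of $A$ does not change ([Me]; see also [EKM, §30]).
- (I3) If $c\in F^*$ is not a square, then $A\otimes(y,c)$ has index $2\operatorname{ind}A_{F(\sqrt c)}$ over $F((y))$ ([JW, §5]).

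**Proposition 5.1.** *Let $i\in k$ and $g\ge2$. There are a field $L\supseteq k$ and an accessible datum $D$ over $L$ such that*
$$\operatorname{ind}\big(A_L\otimes\mathrm{Cl}(q_D)\big)=2^{m-1}\operatorname{ind}A\tag{5.1}$$
*for every algebra $A$ over $k$. In particular, $q_D$ is anisotropic.*

Proof. Put $e_2=1$. Let $e=(e_1,e_3,\dots,e_m)$, $u=(u_1,\dots,u_{m-1})$, $f$ and $s$ be independent variables. Let $F_0=k(e,u,f,s)(t)$, where
$$t^2=\Theta:=-1-e_m^{-1}\Big(e_1s^2+\sum u_j\Delta_j\Big).$$
Then (2.1) holds. With $\lambda$ as in (3.1), put
$$Q_0=(u_2(1+u_2),\lambda),\qquad Q_j=(u_j(1+u_j),e_je_{j+1})\quad(0<j<m).$$
Let $L$ be the function field over $F_0$ of the product of the conics of these algebras. Over $L$ we have an accessible datum $D$. By (2.2), $q_D\in I^2(L)$ and $\mathrm{Cl}(q_D)=\bigotimes_j(u_j,e_je_{j+1})$. This gives "$\le$" in (5.1).

By (I1), it remains to prove the following. For all $\sigma_0,\dots,\sigma_{m-1}\in\{0,1\}$, the $F_0$-algebra
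$$A_\sigma=A\otimes Q_0^{\otimes\sigma_0}\otimes\bigotimes_{j=1}^{m-1}(u_j+\sigma_j,e_je_{j+1})$$
has index at least $2^{m-1}\operatorname{ind}A$. We check this over an extension of $F_0$ that depends on $\sigma$.

Put $y_j=u_j+\sigma_j$ for $0<j<m$, and let a bar denote the substitution $y_1=\dots=y_{m-1}=0$. Then
$$\bar\Theta=-\frac{e_1s^2+c}{e_m},\qquad c=e_m-\sum_{j=1}^{m-1}\sigma_j\Delta_j,\qquad\bar d_1=-\sigma_1-s^2,\qquad\bar d_2=\sigma_1-\sigma_2.$$
The polynomial $c\in k[e]$ is non-zero, since it equals 1 when all $e_j=1$. Also $\bar\lambda$ is defined and non-zero.

Let $\kappa=k(e,f,s)(\sqrt{\bar\Theta})$. By Hensel's lemma, $F_0$ embeds in $\kappa((y_1))\cdots((y_{m-1}))$. In this field, modulo squares, $u_2(1+u_2)$ equals $y_2$ and $\lambda$ equals $\bar\lambda$. So $A_\sigma$ becomes Brauer equivalent to
$$A\otimes\bigotimes_j(y_j,c_j),\qquad c_2=e_3\bar\lambda^{\sigma_0},\qquad c_j=e_je_{j+1}\quad(j\ne2).$$
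By repeated use of (I3), it suffices to verify two statements.

1) *The $c_j$ are independent in $\kappa^*/\kappa^{*2}$.* The elements $e_1,e_3,\dots,e_m,\bar\Theta$ are independent modulo squares in $k(e,f,s)$, because $\bar\Theta$ has simple roots as a polynomial in $s$. If $\bar d_2=0$, then $\bar\lambda=f^2/e_1$. If $\bar d_2\ne0$, then $\bar\lambda$ has simple roots as a polynomial in $f$, so it is independent of the elements just listed. Either way, $c_1,\dots,c_{m-1},\bar\Theta$ are independent modulo squares, which proves 1).

2) *The index of $A$ does not change over $\kappa(\sqrt{c_1},\dots,\sqrt{c_{m-1}})$.* We embed this field in a purely transcendental extension of $k$. First adjoin to $k$ all the $\sqrt{e_j}$. Next adjoin $s$ and $\sqrt{\bar\Theta}$; this gives the function field of a smooth conic with a rational point at infinity. Finally adjoin $f$ and $\sqrt{\bar\lambda}$. If $\bar d_2=0$, this only adjoins $f$. Otherwise it gives the function field of a smooth conic with the rational point $f=\sqrt{e_1}$, $\sqrt{\bar\lambda}=1$. Each step is purely transcendental, which proves 2).

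This proves (5.1). Taking $A=k$, we see that $q_D$ has norm $2m$. ⋄

**Theorem 5.2.** *Let $k$ be any field, $g\ge2$, and $K=k(T_1,\dots,T_n)$ with $n\ge6g-2$. Then $R_g(K)$ contains an element of norm $4g-2$, whose norm over $K(i)$ is still $4g-2$.*

Proof. Purely transcendental extensions preserve anisotropy, so we may assume that $n=6g-2$. Apply Proposition 5.1 to $k(i)$. By Lemma 3.2, $D=\Phi(\omega)$ for some $\omega\in U(L)$. In particular $U$ is non-empty, and $D'=\Phi(T_1,\dots,T_n)$ is a datum over $K$.

Over $L((T_1-\omega_1))\cdots((T_n-\omega_n))$, the coefficients of $q_{D'}$ and $q_D$ agree modulo squares, and $q_D$ stays anisotropic. This field contains $K(i)$. So $q_{D'}$ is anisotropic over $K(i)$, and Theorem 2.2 applies. ⋄

**Remark 5.3.** By [DJ3, Theorem 5.4], the universal equicommutative class of $PSL(2,K)$ is the Witt class unless $K$ has Stufe 2. For Stufe 2 it is the image of the Witt class modulo the subgroup generated by $\langle1,1\rangle$ and the forms $\langle1,-\eta,-\eta,1\rangle$. This subgroup vanishes in $W(K(i))$, so the classes in Theorems 4.1 and 5.2 have quotient norm $4g-2$. Thus, over all the fields in these theorems, the strong Milnor–Wood inequality fails for the universal equicommutative class as well.

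## 6. The two extreme ranges.

The upper inclusion in (0.1) can be an equality in all genera $g\geq2$ at once.

**Theorem 6.1.** *Every field is contained in a field $K$ such that, for all $g\ge2$,*
$$R_g(K)=B_{4g-2}(K)\ne B_{4g-4}(K).$$

Proof. We may adjoin $i$; then $I^2_+=I^2$. Call a field extension *harmless* if it preserves the indices of all algebras. Towers of harmless extensions, including transfinite ones, are harmless. The extension $L/k$ of Proposition 5.1 is harmless, because the left-hand side of (5.1) is at most $2^{m-1}\operatorname{ind}A_L$.

Apply that proposition for $g=2,3,\dots$ in turn and take the union. We get an infinite field $K_0$ such that each $B_{4g-2}(K_0)$ contains a class with Clifford invariant of index $2^{2g-2}$. These classes have norm $4g-2$ over every harmless extension of $K_0$.

Now let $k\supseteq K_0$ and $q\in B_{4g-2}(k)$. We claim that $q_M\in R_g(M)$ for some harmless extension $M/k$. Take $L$ and $D$ from Proposition 5.1. Let $L'$ be the function field over $L$ of the Severi–Brauer variety of $\mathrm{Cl}(q-q_D)$. For every algebra $A$ over $k$, (5.1) gives
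$$\operatorname{ind}\big(A_L\otimes\mathrm{Cl}(q-q_D)\big)=2^{m-1}\operatorname{ind}\big(A\otimes\mathrm{Cl}(q)\big)\ge\operatorname{ind}A,$$
because $\operatorname{ind}\mathrm{Cl}(q)\le2^{m-1}$. By (I1), $L'/k$ is harmless.

Over $L'$ the class $q-q_D$ has trivial Clifford invariant. Pass to the function field of its anisotropic part, and repeat until the class is zero. By (I2), the resulting extension $M/k$ is harmless. Over $M$ we have $q=q_D\in R_g(M)$, as claimed.

Well-order the pairs $(g,q)$ with $g\ge2$ and $q\in B_{4g-2}(K_0)$, and apply the claim to them successively. This gives a harmless extension $K_1/K_0$ over which all these classes are realised. Construct $K_2$ from $K_1$ in the same way, and so on. The field $K=\bigcup K_r$ has the required properties. ⋄

In the other direction, non-dyadic valuations restrict $E_g(K)$ severely. This explains the role of the prime 2 in Section 4.

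**Proposition 6.2.** *Let $K$ be a henselian valued field with residue field $\kappa$ of characteristic $\ne2$. Let $D$ be a datum with $q_D$ anisotropic, and rescale the $e_j$ so that $e_m=1$. Then $s$, $t$ and all $e_j$, $u_j$, $1+u_j$ occurring in $D$ are units. The residues form a datum over $\kappa$ with anisotropic form. In particular, $E_g(\kappa)=\emptyset$ implies $E_g(K)=\emptyset$.*

Proof. We write the valuation multiplicatively. If $v_1,v_2,\dots$ are values of distinct orthogonal summands of an anisotropic form, then
$$\Big|\sum v_j\Big|=\max|v_j|.\tag{6.1}$$
Indeed, if $|\sum v_j|<|v_1|$, then $v_1-\sum v_j\in v_1K^{*2}$, which gives an isotropic vector.

Apply (6.1) to (2.3). The case $l=m$ gives $|t|\le1$. If $|t|<1$, then $1+t^2$ is a non-zero square, and (2.3) exhibits an isotropic vector. So $|t|=1$. The case $l=1$ gives $|s|=1$ in the same way.

Now (2.3) shows that $|e_l|\ge\max(|e_1|,|e_m|)$ for all $l$. In particular $|e_1|=|e_m|=1$. The cases $l=m$ and $l=1$ then give $|u_j\Delta_j|\le1$ and $|(1+u_j)\Delta_j|\le1$, so $|\Delta_j|\le1$. Thus all $e_j$ are units. By (6.1), $|\Delta_j|=1$, and so $|u_j|\le1$.

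If $|u_j|<1$, then $\phi_j\simeq\langle e_{j+1},-e_j\rangle$ has the non-zero value $e_{j+1}+u_j\Delta_j$, and (2.3) with $l=j+1$ gives an isotropic vector. If $|1+u_j|<1$, then $\phi_j\simeq\langle-e_{j+1},e_j\rangle$ has the non-zero value $e_j+(1+u_j)\Delta_j$, and we use $l=j$ instead. So $u_j$ and $1+u_j$ are units.

A diagonal form with unit coefficients is isotropic if and only if its reduction is. Applying this to $\langle1,-u_j(1+u_j),-e_je_{j+1}\rangle$ and to $q_D$ finishes the proof. ⋄

**Corollary 6.3.** *Let $g\ge2$.*

*(a) Let $K=k((T_1))\cdots((T_n))$, where $k$ is $\mathbf R$, $\mathbf C$ or a number field. Then $R_g(K)=B_{4g-4}(K)$. This set differs from $B_{4g-2}(K)$ if $n\ge4g-4$.*

*(b) Let $K$ be the function field of a curve over a $p$-adic field, with $p$ odd. Then $R_g(K)=B_{4g-4}(K)$.*

*(c) Let $K=k(T_1,\dots,T_n)$, with $k$ arbitrary and $n\ge6g-2$. Then both inclusions in (0.1) are strict.*

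Proof. (a) Totally indefinite forms of dimension at least 6 over $k$ are isotropic, so $E_g(k)=\emptyset$. Apply Proposition 6.2 and Theorem 2.2. For $n\ge4g-4$ the form
$$q=\langle1,T_1,\dots,T_{4g-4},T_1\cdots T_{4g-4}\rangle$$
lies in $I^2_+(K)$. It is anisotropic, because the valuations of its coefficients are distinct modulo $2\mathbf Z^n$.

(b) By [CPS, Theorem 3.1], a form of dimension at least 3 over $K$ is isotropic if it is isotropic over the completion at every discrete valuation. The residue fields of these valuations are $p$-adic, or of transcendence degree at most 1 over $\mathbf F_p$. Forms of dimension at least 5 over such fields are isotropic. So $E_g(K)=\emptyset$ by Proposition 6.2.

(c) The first inclusion is strict by Theorem 5.2. The form $q$ above belongs to $B_{4g-2}(K)$. Over $k((T_1))\cdots((T_n))$ it is anisotropic, and its values have valuations in several classes modulo $2\mathbf Z^n$. By Proposition 6.2, the non-zero values of an anisotropic $q_D$ over this field have valuations in a single class. Hence $q\notin R_g(K)$. ⋄

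**Remark 6.4.** We have not proved that the range $g\le2^n$ in Theorem 4.1(b) is optimal for $k=\mathbf Q$. In odd characteristic we do not know the least number of variables for which the conclusion of Theorem 5.2 holds.
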